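\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\int_\Omega}

\title[Dynamical density functional theory with the exact functional]{Global well-posedness of dynamical density functional theory with the exact free energy functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation of dynamical density functional theory for interacting Brownian particles, with the exact grand-canonical free energy in place of a mean-field approximation. We work on a torus of any dimension. For stable pair potentials without a hard core, such as the Lennard-Jones potential, every integrable initial density generates a unique global solution, which converges exponentially to the Gibbs equilibrium. No smallness of the density or of the interaction is needed. The proof follows the boundedness-by-entropy approach, with the entropy variable obtained from an auxiliary variational problem. For potentials with a hard core, the same conclusions hold unless the system jams in finite time, and we exclude jamming below an explicit free energy threshold. For hard rods on the line we exclude it for all bounded, integrable, non-jammed data, so that the equation of Marconi and Tarazona is globally well posed.
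\end{abstract}

\maketitle

\section{Introduction}

Dynamical density functional theory (DDFT) is a standard continuum description of colloids and other systems of interacting Brownian particles \cite{Ev,MT,AE,VLW}. It closes the equation for the one-particle density by replacing the pair correlations, at each instant, with those of the equilibrium state that has the same density. We address the question whether the resulting equation has a unique global solution when no further approximation is made.

\medskip

Let $\Omega=(\R/L\Z)^d$ with $d\ge1$, let $w$ be a pair potential and let $V$ be an external potential. The temperature and the diffusion constant are scaled to one. The density $\rho(t,x)\ge0$ evolves according to
\begin{equation}\label{ddft}
\partial_t\rho=\dive(\rho\nabla\mu),\qquad \mu=\frac{\delta F}{\delta\rho}(\rho)+V .
\end{equation}
Here $F$ is the exact free energy functional,
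\begin{equation}\label{F}
F(\rho)=\inf_{P}\ \sum_{N\ge0}\frac1{N!}\int_{\Omega^N}P_N\Big(\ln P_N+\sum_{i<j}w(y_i-y_j)\Big)dy_1\cdots dy_N ,
\end{equation}
where the infimum runs over all grand-canonical states $P=(P_N)_{N\ge 0}$ with one-particle density $\rho$. Evaluating $\delta F/\delta\rho$ means finding the external field that produces $\rho$ in equilibrium. In general there is no formula for this field, and series expansions are only available at low density.

The best known exception is the system of hard rods of length $\sigma$ on the line. Percus \cite{Pe} showed that
\begin{equation}\label{percus}
F(\rho)=\int_\R\rho\,(\ln\rho-1-\ln q)\,dx,\qquad q(x):=1-\int_{x-\sigma}^x\rho(y)\,dy .
\end{equation}
With $f=\partial_xV$, equation \eqref{ddft} then becomes
\begin{equation}\label{rods}
\partial_t\rho=\partial_x\Big[\partial_x\rho+\rho\Big(\frac{\rho(x+\sigma)}{q(x+\sigma)}-\frac{\rho(x-\sigma)}{q(x)}+f\Big)\Big].
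\end{equation}
This is the model on which Marconi and Tarazona \cite{MT} tested the theory. It is singular where $q$ vanishes, and the free energy does not bound $q$ from below.

Three lines of earlier work are relevant here.

\subsubsection*{Analysis of DDFT equations}
Most rigorous results replace the interaction part of $F$ by the mean-field expression $\frac12\int\rho\,(w*\rho)$. Then \eqref{ddft} is the McKean--Vlasov equation, see for instance \cite{CGPS}. Well-posedness of mean-field DDFT with hydrodynamic interactions is proved in \cite{GMOP}. This approximation makes no sense for hard cores or for the non-integrable Lennard-Jones singularity.

The closest result we know is due to Carlier, Chizat and Laborde \cite{CChL}. They prove well-posedness and exponential convergence for Wasserstein gradient flows of multi-marginal entropic transport costs. In the present language, this corresponds to a fixed number of particles with a smooth bounded interaction. For hard rods, \cite{GNP} treats the limit of many short rods, which leads to a local equation. A quantum closure of the same type is analysed in one dimension in \cite{Pi,MR}. We know of no global well-posedness result for \eqref{ddft}--\eqref{F} with a singular potential, nor for \eqref{rods}.

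\subsubsection*{The static inverse problem}
Chayes, Chayes and Lieb \cite{CCL} proved existence and uniqueness of the external field producing a given density for a large class of interactions. Representability and bounds on $F$ are studied in \cite{JLM}. Convergent expansions at low density are given in \cite{JKT}, and Lipschitz stability for multi-marginal Schr\"odinger systems with bounded cost in \cite{CL}. For the evolution problem we need Lipschitz estimates for singular potentials, with constants that the flow controls for all time.

\subsubsection*{Boundedness by entropy}
For cross-diffusion systems, the lack of a maximum principle can be compensated by inverting the relation between densities and entropy variables \cite{BDPS,Ju}. Ehrlacher, Marino and Pietschmann \cite{EMP} extended this method to a Cahn--Hilliard energy, for which no explicit inversion is possible. They invert the relation by solving a convex variational problem, and use competitors to show that the minimizer stays away from the boundary of the admissible set. We take this idea from them. In our setting the admissible set consists of the densities of Gibbs states, and the nonlocality comes from correlations instead of a gradient term.

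\subsubsection*{Contribution and structure of the paper}
We obtain the following results.
\begin{itemize}
\item[(a)] For stable potentials without a hard core, \eqref{ddft}--\eqref{F} is globally well posed in $L^1$ in every dimension. All solutions relax exponentially to equilibrium.
\item[(b)] For potentials with a hard core, a solution either behaves as in (a) or jams in finite time. Jamming is impossible below an explicit free energy threshold.
\item[(c)] For \eqref{rods}, jamming never occurs. The proof rests on a differential inequality for $\sum_{j\in\Z}\ln q(x+j\sigma)$.
\end{itemize}
We do not decide whether hard spheres in dimension $d\ge2$ can jam in finite time.

Section~\ref{sec2} contains the assumptions and the statements. In Section~\ref{sec3} we solve the auxiliary variational problem and construct local solutions. A priori estimates are derived in Section~\ref{sec4} and used in Section~\ref{sec5} to prove (a) and (b). Hard rods are treated in Section~\ref{sec6}.

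\section{Preliminaries and main results}\label{sec2}

\subsection{Notation}
We write $\|\cdot\|_s$ for the $L^s$ norm, $L^1_+$ for the nonnegative integrable functions, and $B_r(x)$ for open balls. Let $\Gamma$ be the disjoint union of the spaces $\Omega^N$, $N\ge0$, with elements $Y=(y_1,\dots,y_N)$ and measure $dY=\frac1{N!}dy_1\cdots dy_N$. The empty configuration has measure one. A \emph{state} is a symmetric probability density $P$ on $\Gamma$. Its one-particle density $\rho$ is defined by
\[
\into\phi\rho\,dx=\int_\Gamma\sum_i\phi(y_i)\,P\,dY\qquad\text{for all }\phi\in L^\infty(\Omega).
\]
The relative entropy $H(P|Q)=\int_\Gamma P\ln(P/Q)\,dY$ satisfies Pinsker's inequality $\|P-Q\|_1^2\le2H(P|Q)$.

We use the following standard facts, which follow from Duhamel's formula and the two-sided Gaussian bounds of \cite{Ar}.

\begin{lemma}\label{linear}
On a flat torus or on the line, let $u$ be a measurable vector field with $|u|\le k$, and let $\rho_0\in L^1_+$ have mass $m>0$. Then $\partial_t\rho=\Delta\rho+\dive(\rho u)$ has a unique distributional solution $\rho\in C([0,T];L^1)$ with datum $\rho_0$, and
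\begin{equation}\label{duhamel}
\rho(t)=e^{t\Delta}\rho_0+\int_0^t\dive e^{(t-s)\Delta}(\rho u)(s)\,ds .
\end{equation}
The solution is nonnegative, has mass $m$, and is bounded if $\rho_0$ is. It satisfies $\|\rho(t)\|_\infty\le Cm(1+t^{-d/2})$, where $C$ depends only on $k$ and the domain. On a torus, for every $t_0>0$, it is bounded below by a positive constant on $[t_0,T]$ and belongs to $L^2(t_0,T;H^1)\cap H^1(t_0,T;H^{-1})$.
\end{lemma}

\subsection{The exact DDFT equation}
Let $V$ be Lipschitz on $\Omega$ and let $w:\Omega\to(-\infty,\infty]$ be even. Set $b:=e^{-w}$ and $U(Y):=\sum_{i<j}w(y_i-y_j)$. We assume that $w$ is \emph{stable}, that is, $U(Y)\ge-BN$ for some $B\ge 0$ and all $Y\in\Omega^N$. We also assume one of the following conditions.
\begin{itemize}
\item[(S)] \emph{No hard core.} The potential $w$ is finite outside the origin and $b$ is Lipschitz on $\Omega$. In this case we set $\sigma:=0$ and $X:=L^1(\Omega)$.
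\item[(H)] \emph{Hard core.} For some $\sigma\in(0,L/2)$, we have $w=\infty$ on $B_\sigma(0)$, and $w$ is Lipschitz on the complement. In this case we set $X:=L^\infty(\Omega)$.
\end{itemize}
In three dimensions, the periodized Lennard-Jones and repulsive Yukawa potentials are stable and satisfy (S) at every temperature. See \cite{Ru} for stability in $\R^3$, which passes to the torus by repeating configurations periodically. Condition (H) covers hard spheres with or without a tail.

In both cases $b$ is bounded and has bounded variation. The measure $\nu:=|Db|$ satisfies
\begin{equation}\label{nu}
\nu\le C\,dx\quad\text{under (S)},\qquad \nu\le C\big(dx+dS_{\partial B_\sigma(0)}\big)\quad\text{under (H)},
\end{equation}
where $dS$ denotes surface measure.

For an \emph{activity} $z\in L^1_+(\Omega)$, the partition function and the Gibbs state are
\[
\Xi(z):=\int_\Gamma e^{-U(Y)}\prod_iz(y_i)\,dY,\qquad P_z(Y):=\frac{e^{-U(Y)}\prod_iz(y_i)}{\Xi(z)} .
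\]
Singling out one particle gives Widom's formula \cite{Wi} for the density $\rho_z$ of $P_z$:
\begin{equation}\label{widom}
\rho_z=z\,p_z,\qquad p_z(x):=\frac{\Xi\big(b(x-\cdot)z\big)}{\Xi(z)}=\int_\Gamma\prod_ib(x-y_i)\,P_z\,dY .
\end{equation}
The admissible densities are
\[
\cR_K:=\{\rho_z:\ z\in L^1_+,\ \|z\|_1\le K\},\qquad \cR:=\bigcup_{K>0}\cR_K .
\]
We show in Section~\ref{sec3} that each $\rho\in\cR$ comes from a unique activity $z[\rho]$.

Let $z$ be bounded. If a state $P$ has density $\rho_z$, the expression minimized in \eqref{F} equals $H(P|P_z)+\into\rho_z\ln z\,dx-\ln\Xi(z)$. Hence $P_z$ is the unique minimizer, and
\begin{equation}\label{Fz}
F(\rho_z)=\into\rho_z\ln z\,dx-\ln\Xi(z).
\end{equation}
It follows that, for every activity $z'$ with $\rho_z\ln z'\in L^1$,
\begin{equation}\label{rel}
0\le H(P_z|P_{z'})=F(\rho_z)-\into\rho_z\ln z'\,dx+\ln\Xi(z').
\end{equation}
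Thus $\delta F/\delta\rho=\ln z[\rho]=\ln\rho-\ln p_{z[\rho]}$, and \eqref{ddft} reads
\begin{equation}\label{eq}
\partial_t\rho=\Delta\rho+\dive\big(\rho\,u[\rho]\big),\qquad u[\rho]:=\nabla V-\nabla\ln p_{z[\rho]} .
\end{equation}
The total free energy and its dissipation are
\[
\cE(\rho):=F(\rho)+\into V\rho\,dx,\qquad D(\rho):=\into\rho\,|\nabla\mu|^2dx,\qquad \mu:=\ln z[\rho]+V .
\]

Let $N_*$ be the supremum of all $N$ with $\int_{\Omega^N}e^{-U}>0$. It is finite exactly under (H). Every Gibbs state charges the empty configuration, so every $\rho\in\cR$ has mass less than $N_*$. The mass of $\rho_{ae^{-V}}$ is the mean particle number, which increases continuously and strictly from $0$ to $N_*$ as $a$ runs through $(0,\infty)$. Hence, for each $m\in(0,N_*)$, there is a unique $z_\infty=a_\infty e^{-V}$ such that $\rho_\infty:=\rho_{z_\infty}$ has mass $m$. By \eqref{rel}, every bounded $\rho\in\cR$ of mass $m$ satisfies
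\begin{equation}\label{H}
\cH(\rho):=\cE(\rho)-\cE(\rho_\infty)=H(P_{z[\rho]}|P_{z_\infty}).
\end{equation}
Finally, the smallest probability of finding a cavity of radius $r$ is
\[
\pi_r(\rho):=\inf_{x\in\Omega}P_{z[\rho]}\big(\text{no particle lies in }B_r(x)\big)\ge \frac1{\Xi(z[\rho])}>0 .
\]

\subsection{Notion of solution and main results}

\begin{definition}\label{def}
A \emph{solution} on $[0,T)$ is a function $\rho\in C([0,T);L^1)\cap L^\infty_{\rm loc}([0,T);X)$ such that $\rho(t)\in\cR$ for all $t$ and \eqref{eq} holds in the sense of distributions.
\end{definition}

Below, $m>0$ is the mass of the datum $\rho_0$, and $\rho_\infty$ is the equilibrium with that mass.

\begin{theorem}\label{thmS}
Assume (S). Then $\cR=L^1_+(\Omega)$, and for every nonzero $\rho_0\in L^1_+(\Omega)$ there is a unique solution on $[0,\infty)$ with $\rho(0)=\rho_0$. It conserves mass, is positive and bounded for $t>0$, and satisfies
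\begin{equation}\label{energy}
\cE(\rho(t))+\int_s^tD(\rho(\tau))\,d\tau=\cE(\rho(s)),\qquad 0<s<t .
\end{equation}
Moreover, there are $C,\lambda>0$ such that
\begin{equation}\label{decay}
\|\rho(t)-\rho_\infty\|_\infty\le Ce^{-\lambda t}\qquad\text{for all }t\ge1 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thmH}
Assume (H), let $\rho_0\in\cR\cap L^\infty(\Omega)$ be nonzero, and set $\theta:=-\ln(1-\pi_\sigma(\rho_\infty))>0$. There is a unique maximal solution with $\rho(0)=\rho_0$, defined on an interval $[0,T^*)$. It satisfies \eqref{energy} and
\[
\cH(\rho(t))\le \cH(\rho_0)\,e^{-\kappa t},\qquad 0\le t<T^*,
\]
where $\kappa>0$ depends only on $\Omega$, $w$, $V$, $m$ and an upper bound for $\cH(\rho_0)$. One of the following alternatives holds.
\begin{itemize}
\item[(i)] $T^*=\infty$, and \eqref{decay} holds.
\item[(ii)] $T^*<\infty$, $\cH(\rho_0)e^{-\kappa T^*}\ge\theta$, and the solution jams: $\liminf_{t\to T^*}\pi_\sigma(\rho(t))=0$.
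\end{itemize}
In particular, (i) holds whenever $\cH(\rho_0)\le\theta$.
\end{theorem}

For \eqref{rods} we use Definition~\ref{def} with $X=L^\infty(\R)$ and $\cR=\{\rho\in L^1_+(\R):\inf q>0\}$.

\begin{theorem}\label{thmR}
Let $f\in L^\infty((0,\infty)\times\R)$, and let $\rho_0\in L^1_+(\R)\cap L^\infty(\R)$ have mass $m>0$ and satisfy $\sup_x\int_{x-\sigma}^x\rho_0\,dy<1$. Then \eqref{rods} has a unique solution on $[0,\infty)$ with $\rho(0)=\rho_0$. For all $t>0$,
\[
\|\rho(t)\|_\infty\le C\big(1+t^{-1/2}\big),\qquad \inf_x q(t,x)\ge\exp\big(-C(1+t^{-3/2})\big),
\]
where $C$ depends only on $m$, $\sigma$ and $\|f\|_\infty$.
\end{theorem}

\begin{remark}
The mean-field equation on a torus can have several stationary states of the same mass \cite{CGPS}. By Theorems~\ref{thmS} and~\ref{thmH}, the exact equation has only one, and no global solution gets trapped away from it. Our rates depend on the volume, so this says nothing about phase transitions in the thermodynamic limit.
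\end{remark}

\section{Existence of local solutions}\label{sec3}

This section is devoted to the following result.

\begin{proposition}\label{local}
For every nonzero $\rho_0\in\cR\cap X$ there is a unique maximal solution with $\rho(0)=\rho_0$, defined on an interval $[0,T^*)$. If $T^*<\infty$, then $\|z[\rho(t)]\|_1+\|\rho(t)\|_X$ is unbounded on $[0,T^*)$.
\end{proposition}

We first study the map $z\mapsto\rho_z$, then invert it, and finally apply Banach's fixed point theorem. Positive constants $c,C$ may depend on $\Omega$, $w$, $V$ and on a bound $K$ for the $L^1$ norms of the activities involved.

\subsection{Continuity and monotonicity of the map $z\mapsto\rho_z$}

\begin{lemma}\label{direct}
Let $z,z'\in L^1_+$ with $\|z\|_1,\|z'\|_1\le K$. Then $1\le\Xi(z)\le C$, $c\le p_z\le C$, and
\begin{gather}
\|p_z-p_{z'}\|_\infty+\|\rho_z-\rho_{z'}\|_1\le C\|z-z'\|_1,\label{lip}\\
\Big|\ln\Xi(z')-\ln\Xi(z)-\into p_z(z'-z)\,dx\Big|\le C\|z-z'\|_1^2,\label{taylor}\\
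|\nabla p_z|\le C\,z*\nu,\qquad |\nabla(p_z-p_{z'})|\le C\big(|z-z'|*\nu+\|z-z'\|_1\,(z+z')*\nu\big).\label{grad}
\end{gather}
\end{lemma}

\begin{proof}
By stability, $\Xi$ is a power series on $L^1$ whose $N$-th term is a multilinear form of norm at most $e^{BN}/N!$. Hence $\Xi$ and its derivatives are bounded on bounded sets, and
\begin{equation}\label{Xi}
1\le\Xi(z)\le\exp(e^B\|z\|_1)\qquad\text{for }z\in L^1_+ .
\end{equation}
Since $b$ is bounded, \eqref{widom} gives the bounds on $p_z$ and \eqref{lip}. The derivative of $\ln\Xi$ at $z$ is $p_z$, so \eqref{taylor} follows from \eqref{lip}.

Let $b_\eta$ be a mollification of $b$. Then
\[
\nabla_x\,\Xi\big(b_\eta(x-\cdot)z\big)=\Xi'\big(b_\eta(x-\cdot)z\big)\big[\nabla b_\eta(x-\cdot)z\big].
\]
The bounds on $\Xi'$ and $\Xi''$ give \eqref{grad} for the corresponding approximation of $p_z$, with $|\nabla b_\eta|$ in place of $\nu$. As $\eta\to0$, this approximation converges to $p_z$ pointwise and boundedly. Moreover, for $g\in L^1_+$, the function $g*|\nabla b_\eta|$ is bounded by the mollification of $g*\nu$, which converges in $L^1$. This proves \eqref{grad}.
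\end{proof}

\begin{lemma}\label{mono}
Let $z,z'\in L^1_+$ with $\|z\|_1,\|z'\|_1\le K$. Then
\begin{equation}\label{zP}
\|z-z'\|_1\le C\|P_z-P_{z'}\|_1 .
\end{equation}
If in addition $z'=ze^h$ with $h\in L^\infty$, then
\begin{equation}\label{monotone}
\into(\rho_{z'}-\rho_z)h\,dx\ge c\|z-z'\|_1^2 .
\end{equation}
\end{lemma}

\begin{proof}
The configurations with $N=0$ and $N=1$ give
\[
\|P_z-P_{z'}\|_1\ge\Big|\frac1{\Xi(z)}-\frac1{\Xi(z')}\Big|+\Big\|\frac z{\Xi(z)}-\frac{z'}{\Xi(z')}\Big\|_1\ge\frac{\|z-z'\|_1}{(1+K)\,\Xi(z)} .
\]
The left-hand side of \eqref{monotone} equals $H(P_z|P_{z'})+H(P_{z'}|P_z)$. Pinsker's inequality and \eqref{zP} conclude the proof.
\end{proof}

\subsection{Definition and continuity of the inverse map}
In the spirit of \cite[Section~3.2]{EMP}, we minimize a convex functional under box constraints and show by comparison that the minimizer solves the unconstrained equation.

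\begin{lemma}\label{open}
For every $K>0$ there is $\eps_K>0$ with the following property. If $\bar\rho\in\cR_K$, $\rho\in L^1_+$ and $\|\rho-\bar\rho\|_1\le\eps_K$, then $\rho\in\cR_{K+1}$.
\end{lemma}

\begin{proof}
Write $\bar\rho=\rho_{\bar z}$ with $\|\bar z\|_1\le K$, and let $\eps:=\|\rho-\bar\rho\|_1\le1$. By Lemma~\ref{direct} there is $M=M(K)$ such that $|\ln p_\zeta|\le M$ for all $\zeta\in L^1_+$ with $\|\zeta\|_1\le K+1$. Consider the problem
\begin{equation}\label{aux}
\min_{h\in\mathcal B}\Big\{\ln\Xi(\rho e^h)-\into\rho h\,dx\Big\},\qquad \mathcal B:=\{h\in L^2(\rho\,dx):|h|\le M\}.
\end{equation}
The functional is convex by H\"older's inequality. It is continuous on $\mathcal B$, because $h\mapsto\rho e^h$ is continuous from $\mathcal B$ to $L^1$. As $\mathcal B$ is convex and weakly compact, a minimizer $h$ exists. The activity $z:=\rho e^h$ satisfies $\|z\|_1\le C(K)$ and
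\begin{equation}\label{VI}
\into(\rho_z-\rho)(g-h)\,dx\ge0\qquad\text{for all }g\in\mathcal B .
\end{equation}

\textbf{Step 1.} We use the competitor $h_*:=-\ln p_{\bar z}\in\mathcal B$. Let $z_*:=\rho e^{h_*}=\rho/p_{\bar z}$. Then $\|z_*-\bar z\|_1\le C\eps$, and therefore $\|\rho_{z_*}-\rho\|_1\le C\eps$ by \eqref{lip}. From \eqref{monotone} and \eqref{VI},
\[
c\|z-z_*\|_1^2\le\into(\rho_z-\rho_{z_*})(h-h_*)\,dx\le\into(\rho-\rho_{z_*})(h-h_*)\,dx\le C\eps .
\]
Hence $\|z-\bar z\|_1\le C\sqrt\eps$. If $\eps_K$ is small enough, this gives $\|z\|_1\le K+1$.

\textbf{Step 2.} By Step~1, $g:=-\ln p_z$ also belongs to $\mathcal B$. Since $\rho_z=\rho e^{h-g}$, inequality \eqref{VI} becomes
\[
\into\rho\,(e^{h-g}-1)(g-h)\,dx\ge0 .
\]
The integrand is negative wherever $\rho>0$ and $h\ne g$. So $h=g$ almost everywhere on $\{\rho>0\}$, that is, $\rho_z=\rho$.
\end{proof}

\begin{lemma}\label{inverse}
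Let $z,z'\in L^1_+$ with $\|z\|_1,\|z'\|_1\le K$. Then $\|z-z'\|_1\le C\|\rho_z-\rho_{z'}\|_1$.
\end{lemma}

\begin{proof}
Let $\delta:=\|\rho_z-\rho_{z'}\|_1$ and $z_*:=\rho_z/p_{z'}$. Then $\|z_*\|_1\le C$ and $\|z_*-z'\|_1\le C\delta$, so $\|\rho_z-\rho_{z_*}\|_1\le C\delta$. We have $z=z_*e^h$ with $h:=\ln(p_{z'}/p_z)$, and $\|h\|_\infty\le C\|z-z'\|_1$ by \eqref{lip}. Thus \eqref{monotone} yields $\|z-z_*\|_1^2\le C\delta\|z-z'\|_1$, and
\[
\|z-z'\|_1\le C\delta+C\big(\delta\|z-z'\|_1\big)^{1/2}.
\]
The claim follows from Young's inequality.
\end{proof}

By Lemmas~\ref{open} and~\ref{inverse}, the set $\cR$ is relatively open in $L^1_+$, and $\rho\mapsto z[\rho]$ is well defined and locally Lipschitz on it. Combining Lemmas~\ref{direct} and~\ref{inverse} with \eqref{nu}, we obtain for $\rho,\rho'\in\cR_K\cap X$ and $g\in X$ that
\begin{equation}\label{drift}
\|u[\rho]\|_\infty\le C(1+\|\rho\|_X),\qquad \big\|g\,(u[\rho]-u[\rho'])\big\|_1\le C\|g\|_X\|\rho-\rho'\|_1 .
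\end{equation}
For the second bound, $u[\rho]-u[\rho']$ is estimated in $L^\infty$ under (S) and in $L^1$ under (H). In particular, the drift of any solution is bounded on compact time intervals, so Lemma~\ref{linear} applies to it.

\subsection{Proof of Proposition~\ref{local}}

\begin{proof}
Let $\rho_0\in\cR_K\cap X$, and let $\mathcal M$ be the closed set of all $\tilde\rho\in C([0,T];L^1_+)$ such that
\[
\|\tilde\rho(t)-\rho_0\|_1\le\eps_K,\qquad\|\tilde\rho(t)\|_X\le2\|\rho_0\|_X\qquad\text{for }t\in[0,T].
\]
By Lemma~\ref{open} and \eqref{drift}, $|u[\tilde\rho]|\le k$ on $\mathcal M$, with $k$ independent of $T$. Let $\mathcal S\tilde\rho$ be the solution given by Lemma~\ref{linear} for the drift $u[\tilde\rho]$. The operator $\dive e^{t\Delta}$ has norm at most $Ct^{-1/2}$ on $L^1$ and on $L^\infty$, and $e^{t\Delta}\rho_0\to\rho_0$ in $L^1$. Hence \eqref{duhamel} shows that $\mathcal S$ maps $\mathcal M$ into itself for small $T$. For $\rho_i=\mathcal S\tilde\rho_i$, it also gives
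\[
\sup_{t\le T}\|\rho_1-\rho_2\|_1\le C\sqrt T\,\Big(k\sup_{t\le T}\|\rho_1-\rho_2\|_1+\|\rho_0\|_X\sup_{t\le T}\|\tilde\rho_1-\tilde\rho_2\|_1\Big).
\]
So $\mathcal S$ is a contraction for small $T$. The same estimate, applied to two solutions on consecutive short intervals, proves uniqueness.

Suppose that $T^*<\infty$ and that $\|z[\rho(t)]\|_1+\|\rho(t)\|_X$ is bounded. Then the drift is bounded up to $T^*$, so $\rho(t)$ converges in $L^1$ as $t\to T^*$. The limit lies in $X$, and in $\cR$ by Lemma~\ref{open}. The solution can therefore be continued, which is a contradiction.
\end{proof}

\section{Estimates on the solutions}\label{sec4}

In this section $\rho(t)$ is a maximal solution of mass $m$, and $z(t):=z[\rho(t)]$. We abbreviate $\cE(t)=\cE(\rho(t))$, and likewise for $\cH$ and $D$.

\begin{lemma}\label{lem:energy}
Identity \eqref{energy} holds for $0<s<t<T^*$. Under (H) it also holds for $s=0$. Moreover, for $t>0$,
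\begin{equation}\label{entropy}
\into\rho\ln\rho\,dx\le\cE(t)+m\big(e^B+\|V\|_\infty\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{linear} and \eqref{drift}, $\mu=\ln\rho-\ln p_z+V$ belongs to $L^2_{\rm loc}(0,T^*;H^1)$. Also $\partial_t\rho=\dive(\rho\nabla\mu)$ belongs to $L^2_{\rm loc}(0,T^*;H^{-1})$. Formula \eqref{Fz} shows that $\cE(t)$ is continuous on every time interval on which $\rho$ is bounded. From \eqref{Fz} and \eqref{rel},
\[
\into\big(\rho(\tau+h)-\rho(\tau)\big)\mu(\tau)\,dx\le\cE(\tau+h)-\cE(\tau)\le\into\big(\rho(\tau+h)-\rho(\tau)\big)\mu(\tau+h)\,dx .
\]
Divide by $h$, integrate over $\tau\in(s,t)$ and let $h\to0$. Both outer terms converge to $\int_s^t\langle\partial_t\rho,\mu\rangle\,d\tau=-\int_s^tD\,d\tau$, which proves \eqref{energy}. Inequality \eqref{entropy} follows from \eqref{rel} with $z'=\rho$ and from \eqref{Xi}.
\end{proof}

The next lemma bounds the activity in terms of the cavity probability.

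\begin{lemma}\label{cavity}
Let $r,\eps>0$ with $r\ge\sigma$. There is $K=K(m,r,\eps)$ such that every $\rho\in\cR$ with mass at most $m$ and $\pi_r(\rho)\ge\eps$ belongs to $\cR_K$. Moreover,
\begin{equation}\label{markov}
\pi_r(\rho)\ge1-\sup_{x}\int_{B_r(x)}\rho\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $z=z[\rho]$, $n:=\lceil2m/\eps\rceil$ and $\gamma:=\min\{1,\inf_{|y|\ge r}b(y)\}>0$. The mean particle number is at most $m$, so $P_z(N>n)\le\eps/2$. For each $x$, the event that $N\le n$ and $B_r(x)$ is empty therefore has probability at least $\eps/2$. On this event $\prod_ib(x-y_i)\ge\gamma^n$. By \eqref{widom}, $p_z\ge\gamma^n\eps/2$, and so $\|z\|_1\le2m/(\eps\gamma^n)$. Estimate \eqref{markov} is Markov's inequality for the number of particles in $B_r(x)$.
\end{proof}

\begin{lemma}\label{bounded}
Let $t_0\in(0,T^*)$ and assume that $\|z(t)\|_1\le K$ on $[t_0,T^*)$. Then $\rho$ and $u[\rho]$ are bounded on $[t_0,T^*)\times\Omega$.
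\end{lemma}

\begin{proof}
Under (S) this follows from \eqref{drift} and Lemma~\ref{linear}. Assume (H) and write $u=u[\rho]$. By \eqref{grad}, \eqref{nu} and the trace inequality on balls of radius $\sigma$, we have $\|u\|_\infty\le C(1+\|\nabla z\|_1)$. Since $\nabla z=z\nabla(\mu-V)$ and $z\le C\rho$, it follows that
\[
\|u(t)\|_\infty^2\le C(1+D(t)).
\]
Let $s:=2d$ and $y(t):=\into\rho^s\,dx$. Testing \eqref{eq} with $\rho^{s-1}$ gives
\[
y'+c\|\nabla\rho^{s/2}\|_2^2\le C(1+D)\,y .
\]
By the Sobolev inequality and interpolation with $\|\rho\|_1=m$, for every $\Lambda>0$ we have $\Lambda y\le c\|\nabla\rho^{s/2}\|_2^2+C_\Lambda$. Hence $y'\le(CD-1)y+C$. As $\int_{t_0}^{T^*}D\,dt\le\cH(t_0)$, the function $y$ is bounded on $[t_0,T^*)$. By \eqref{grad}, so is $\|u\|_s$.

For $\tau\le1$, the operator $\dive e^{\tau\Delta}$ maps $L^{2d}$ to $L^\infty$ with norm at most $C\tau^{-3/4}$. Duhamel's formula on $[t-\delta,t]$, with $\delta\le 1$ and $t\ge t_0+\delta$, then gives
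\[
\|\rho(t)\|_\infty\le C_\delta+C\delta^{1/4}\sup_{t_0\le\tau\le t}\|\rho(\tau)\|_\infty .
\]
Choosing $\delta$ small bounds $\rho$, and \eqref{drift} then bounds $u$.
\end{proof}

The last two lemmas are static. They concern densities $\rho\in\cR$ of mass $m$ with $\ln z[\rho]\in H^1\cap L^\infty$. The density $\rho(t)$ is of this kind for almost every $t$.

\begin{lemma}\label{lsi}
If $\rho\in\cR_K$ is such a density, then $\cH(\rho)\le C(K)\,D(\rho)$.
\end{lemma}

\begin{proof}
Let $z=z[\rho]$. By \eqref{rel}, $H(P_z|P_{ae^{-V}})$ is a convex function of $\ln a$. Its derivative is the mass of $\rho_{ae^{-V}}$ minus $m$, so it is minimal at $a=a_\infty$. Choose $z'=ae^{-V}$ with $\|z'\|_1=\|z\|_1$. Then \eqref{H} and \eqref{taylor} give
\begin{align*}
\cH(\rho)\le H(P_z|P_{z'})&=\into p_z\,z\ln\frac z{z'}\,dx+\ln\Xi(z')-\ln\Xi(z)\\
&\le\into p_z\Big(z\ln\frac z{z'}-z+z'\Big)dx+C\|z-z'\|_1^2\le C\into z\ln\frac z{z'}\,dx .
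\end{align*}
In the last step we used $p_z\le C$, the nonnegativity of the bracket, and Pinsker's inequality. The measure $e^{-V}dx$ is a bounded perturbation of Lebesgue measure on the torus, so it satisfies a logarithmic Sobolev inequality \cite{HS}. This bounds the last integral by $C\into z|\nabla\mu|^2dx\le CD(\rho)$.
\end{proof}

With a hard core, small dissipation alone is enough to control the activity.

\begin{lemma}\label{smallD}
Assume (H). There are $\delta,K>0$, depending only on $\Omega$, $w$, $V$ and $m$, such that every such density with $D(\rho)\le\delta$ belongs to $\cR_K$.
\end{lemma}

\begin{proof}
In this proof the constants depend only on $\Omega$, $w$, $V$ and $m$. Let $z=z[\rho]$ and $\zeta:=ze^V=e^\mu$. Since $N\le N_*$ almost surely, we have $cP_z\le P_\zeta\le CP_z$. Therefore $\rho_\zeta\le C\rho$, and the mass $\tilde m$ of $\rho_\zeta$ satisfies
\[
N_*-\tilde m=\int_\Gamma(N_*-N)P_\zeta\,dY\ge c(N_*-m).
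\]
A constant activity produces a constant density. Hence the constant $\tilde m/|\Omega|$ belongs to $\cR_{K_0}$, with $K_0$ independent of $\rho$.

Translating $\zeta$ leaves $\Xi(\zeta)$ unchanged and translates $\rho_\zeta$. As $\zeta\in W^{1,1}$, we may differentiate in $L^1$ with respect to a translation in the direction $e_j$. The derivative of $P_\zeta$ is $P_\zeta\sum_i\partial_j\mu(y_i)$, so
\[
\|\partial_j\rho_\zeta\|_1\le\int_\Gamma N\sum_i|\partial_j\mu(y_i)|\,P_\zeta\,dY\le N_*\into\rho_\zeta|\nabla\mu|\,dx\le C\sqrt{D(\rho)} .
\]
By Poincar\'e's inequality, $\|\rho_\zeta-\tilde m/|\Omega|\|_1\le\eps_{K_0}$ if $\delta$ is small. Lemma~\ref{open} and the uniqueness of the activity give $\|\zeta\|_1\le K_0+1$. Thus $\|z\|_1\le e^{\|V\|_\infty}(K_0+1)$.
\end{proof}

\section{Passing to large times and proof of Theorems~\ref{thmS} and~\ref{thmH}}\label{sec5}

Both theorems rely on the following consequence of Section~\ref{sec4}.

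\begin{lemma}\label{global}
If $\|z(t)\|_1$ is bounded on $[t_0,T^*)$ for some $t_0\in(0,T^*)$, then $T^*=\infty$ and \eqref{decay} holds.
\end{lemma}

\begin{proof}
Lemma~\ref{bounded} and Proposition~\ref{local} give $T^*=\infty$. By Lemmas~\ref{lem:energy} and~\ref{lsi}, $\cH'\le-c\cH$ almost everywhere on $(t_0,\infty)$. Using \eqref{lip}, \eqref{zP}, \eqref{H} and Pinsker's inequality, we find for $t\ge t_0$ that
\[
\|\rho(t)-\rho_\infty\|_1\le C\|P_{z(t)}-P_{z_\infty}\|_1\le C\sqrt{\cH(t)}\le Ce^{-ct/2}.
\]
Since $\rho$ and $u[\rho]$ are bounded, Duhamel's formula on $[t-1,t]$ bounds $\rho(t)$ in $C^{1/2}(\Omega)$, uniformly for $t\ge t_0+1$. The function $\rho_\infty$ is Lipschitz by \eqref{grad}. Interpolation between $L^1$ and $C^{1/2}$ gives \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmS}]
We first show that $\cR=L^1_+$, a statement of the type proved in \cite{CCL}. Given $\rho\in L^1_+$, choose $r>0$ such that $\int_{B_r(x)}\rho\,dy\le1/2$ for all $x$. By Lemma~\ref{cavity} there is $K$ such that, for $s\in[0,1]$, the inclusion $s\rho\in\cR$ implies $s\rho\in\cR_K$. Starting from $0\in\cR$ and increasing $s$ in steps of fixed size, Lemma~\ref{open} shows that $\rho\in\cR$.

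Now consider the maximal solution given by Proposition~\ref{local}, and fix $t_0\in(0,T^*)$. By \eqref{energy} and \eqref{entropy}, $\into\rho\ln\rho\,dx$ is bounded on $[t_0,T^*)$. The densities $\rho(t)$ are therefore uniformly integrable, and there is $r>0$ with
\[
\int_{B_r(x)}\rho(t,y)\,dy\le\frac12\qquad\text{for all }x\in\Omega,\ t\in[t_0,T^*).
\]
Lemma~\ref{cavity} bounds $\|z(t)\|_1$, and Lemma~\ref{global} applies. The remaining assertions are contained in Lemmas~\ref{linear} and~\ref{lem:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmH}]
Existence, uniqueness and \eqref{energy} have already been proved. Let $\delta$ be as in Lemma~\ref{smallD}. At almost every time with $D(t)\le\delta$, Lemmas~\ref{smallD} and~\ref{lsi} give $\cH(t)\le CD(t)$. At the other times, $\cH(t)\le\cH(0)\le\cH(0)D(t)/\delta$. Hence $\kappa\cH\le D$ for some $\kappa>0$ with the stated dependence, and $\cH(t)\le\cH(0)e^{-\kappa t}$.

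Suppose that $\cH(t_0)<\theta$ for some $t_0\in(0,T^*)$. For $t\ge t_0$ and $x\in\Omega$, let $a$ and $\bar a$ be the probabilities that $B_\sigma(x)$ is empty under $P_{z(t)}$ and $P_{z_\infty}$, respectively. Then $\bar a\ge\pi_\sigma(\rho_\infty)$. Relative entropy decreases when it is restricted to this event and its complement, so
\[
\cH(t_0)\ge\cH(t)\ge a\ln\frac a{\bar a}+(1-a)\ln\frac{1-a}{1-\bar a}\ge a\ln a+(1-a)\ln(1-a)+(1-a)\theta .
\]
The right-hand side tends to $\theta$ as $a\to0$. Thus $\pi_\sigma(\rho(t))$ is bounded below on $[t_0,T^*)$, and Lemmas~\ref{cavity} and~\ref{global} give (i).

Otherwise $\theta\le\cH(t)\le\cH(0)e^{-\kappa t}$ for all $t\in(0,T^*)$. Then $T^*<\infty$ and $\cH(0)e^{-\kappa T^*}\ge\theta$. If $\pi_\sigma(\rho(t))$ stayed bounded below near $T^*$, the same two lemmas would give $T^*=\infty$. So (ii) holds.
\end{proof}

\section{Hard rods and proof of Theorem~\ref{thmR}}\label{sec6}

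We begin with local existence. Equation \eqref{rods} has the form $\partial_t\rho=\partial_x^2\rho+\partial_x(\rho\,u[\rho])$ with
\[
u[\rho](x)=\frac{\rho(x+\sigma)}{q(x+\sigma)}-\frac{\rho(x-\sigma)}{q(x)}+f .
\]
Let $\cR_K:=\{\rho\in L^1_+(\R):\|\rho\|_1\le K,\ q\ge1/K\}$. The map $\rho\mapsto q$ is $1$-Lipschitz from $L^1$ to $L^\infty$, so Lemma~\ref{open} and \eqref{drift} hold for these sets. The proof of Proposition~\ref{local} then gives a unique maximal solution on an interval $[0,T^*)$. If $T^*<\infty$, then $\|\rho(t)\|_\infty+\|1/q(t)\|_\infty$ is unbounded. It thus suffices to prove the estimates of Theorem~\ref{thmR} on $(0,T^*)$.

From now on, constants depend only on $m$, $\sigma$ and $\|f\|_\infty$. For a function $g$ on $\R$ we write $g_j(x):=g(x+j\sigma)$. The periodization $g\mapsto\sum_{j\in\Z}g_j$ is bounded from $L^1(\R)$ to $L^1(\R/\sigma\Z)$ and commutes with derivatives. We define
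\[
\alpha:=\frac{\rho_{-1}}q,\qquad\beta:=\frac\rho q,\qquad\ell:=-\ln q,
\]
and the $\sigma$-periodic functions
\[
R:=\sum_j\rho_j,\qquad S:=\sum_j\ell_j,\qquad A:=\sum_j(\alpha_j+\beta_j),\qquad
G^2:=\sum_j\big[(\alpha_j-\alpha_{j-1})^2+(\beta_j-\beta_{j-1})^2\big].
\]
On compact time intervals, $\rho$, $\alpha$, $\beta$ and $\ell$ are bounded in $L^1\cap L^\infty$. All these series therefore converge almost everywhere.

\begin{lemma}\label{fold}
For $t\in(0,T^*)$ we have $\|\rho(t)\|_\infty\le\|R(t)\|_\infty\le C(1+t^{-1/2})$.
\end{lemma}

\begin{proof}
With $Q:=\rho\rho_{-1}/q\in L^1$, the drift term is $\rho u=Q_1-Q+\rho f$. The difference $Q_1-Q$ vanishes under periodization. Hence
\[
\partial_tR=\partial_x^2R+\partial_x(R\tilde f),\qquad R\tilde f:=\sum_j\rho_jf_j,\qquad|\tilde f|\le\|f\|_\infty .
\]
The function $R$ has mass $m$ on $\R/\sigma\Z$, and Lemma~\ref{linear} gives the bound.
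\end{proof}

\begin{lemma}\label{sub}
In the sense of distributions on $(0,T^*)\times\R/\sigma\Z$,
\begin{equation}\label{S}
\partial_tS-\partial_x^2S\le-cA^2+C(1+R^2).
\end{equation}
Moreover, $\|S(t)\|_\infty\le C\big(1+\int_0^\sigma A(t,x)\,dx\big)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Integrating \eqref{rods} over $(x-\sigma,x)$ gives
\[
\partial_tq-\partial_x^2q=2Q-Q_1-Q_{-1}+(\rho f)_{-1}-\rho f .
\]
The right-hand side is locally bounded. So $\partial_tq$ and $\partial_x^2q$ belong to $L^2_{\rm loc}$, and the chain rule applies to $\ell$. We have the identities
\[
\frac{\partial_xq}q=\alpha-\beta,\qquad\frac Qq=\alpha\beta,\qquad\frac{Q_1}q=\beta\beta_1,\qquad\frac{Q_{-1}}q=\alpha\alpha_{-1}.
\]
They yield
\[
\partial_t\ell-\partial_x^2\ell=-\frac{\partial_tq-\partial_x^2q}q-(\alpha-\beta)^2
=(\alpha\alpha_{-1}-\alpha^2)+(\beta\beta_1-\beta^2)+\beta f-\alpha f_{-1}.
\]
After periodization, the first two brackets add up to $-G^2/2$. Therefore
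\begin{equation}\label{S0}
\partial_tS-\partial_x^2S\le-\tfrac12G^2+\|f\|_\infty A .
\end{equation}

\textbf{Step 2.} Fix $(t,x)$. Call an index $j$ \emph{tight} if $q_j\le1/2$, and \emph{loose} otherwise. Since $\sum_j(1-q_j)=m$, there are at most $2m$ tight indices. The loose indices contribute at most $4R$ to $A$. If $j$ is tight, there is a loose index $i$ with $0<i-j\le2m$, and the Cauchy--Schwarz inequality gives
\[
\alpha_j+\beta_j\le\alpha_i+\beta_i+2\sqrt m\,G\le4R+2\sqrt m\,G .
\]
Hence $A\le C(R+G)$, and so $G^2\ge cA^2-R^2$. Inserting this into \eqref{S0} and using Young's inequality proves \eqref{S}.

\textbf{Step 3.} For loose indices, $\ell_j\le2(1-q_j)$. Thus $S\le2m+2m\|\ell\|_\infty$. As $\ell$ vanishes at infinity and $\partial_x\ell=\beta-\alpha$, we have
\[
\|\ell\|_\infty\le\int_\R(\alpha+\beta)\,dx=\int_0^\sigma A\,dx ,
\]
which gives the last assertion.
\end{proof}

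\begin{proof}[Proof of Theorem~\ref{thmR}]
The bound on $\rho$ is Lemma~\ref{fold}. The function $y(t):=\int_0^\sigma S\,dx$ is locally absolutely continuous on $[0,T^*)$. Integrating \eqref{S} in space, and using Jensen's inequality together with Lemmas~\ref{fold} and~\ref{sub}, we obtain
\[
y'\le-cy^2+C(1+t^{-1}).
\]
For large $C'$, the function $C'(1+t^{-1})$ is a supersolution that is infinite at $t=0$. Hence $y(t)\le C'(1+t^{-1})$.

Let $s:=\min\{t/2,1\}$. We apply Duhamel's formula to \eqref{S} on $[t-s,t]$ and drop the negative term. Since $S\ge0$, this gives
\[
\|S(t)\|_\infty\le Cs^{-1/2}\,y(t-s)+Cs\,(1+t^{-1})\le C\big(1+t^{-3/2}\big).
\]
As $-\ln q\le S$, this is the stated lower bound on $q$. Both estimates are uniform for $t$ away from zero, so $T^*=\infty$.
\end{proof}

\end{document}
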